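\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Lin}{{\mathbb L}}
\newcommand{\Ht}{{\mathrm H}^2}
\newcommand{\rto}{\R^{2,1}}
\newcommand{\so}{\operatorname{SO}(2,1)^0}
\newcommand{\vx}{{\mathsf x}}

\newtheorem{lemma}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Mess's theorem by calculus on a circle]
{Cocompact Fuchsian groups and calculus on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group of affine isometries of Minkowski $2+1$-space
$\E$, whose linear parts form a discrete subgroup $G\subset\so$.
The following theorem is due to Mess~\cite{Mess}.

\begin{thm*}
If $\Gamma$ acts properly on $\E$, then $G$ is not cocompact in $\so$.
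\end{thm*}

Mess obtained it from his theory of domains of dependence, which
Bonsante~\cite{Bonsante} later extended to all dimensions.
Goldman and Margulis~\cite{GM} derived it from Margulis's opposite sign
lemma~\cite{Margulis1,Margulis2} and the convexity of length functions
on Teichm\"uller space. Labourie~\cite{Labourie} kept the sign lemma,
and replaced Teichm\"uller theory by holomorphic differentials and a
result on Anosov flows. For generalizations to Hitchin representations
see \cite{DZ,Labourie2}.

We give a proof which uses none of these tools. It consists of
averaging an orbit with a bump function, integrating along the radii of
a hyperbolic circle, and maximizing a function on that circle.
The action need not be free, and $G$ may have torsion.

The closest earlier work is that of Labourie~\cite{Labourie} and
Goldman-Labourie-Margulis~\cite{GLM}. From them we take the idea of
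following an equivariant map along geodesics and splitting it into
expanding, contracting and neutral components. The step which appears
to be new is the bound on the neutral component: it comes from the
vanishing of a derivative at a maximum, and it leads directly to the
failure of properness.

\section{Background}

We identify $\E$ with the vector space $\rto$, carrying the form
\begin{equation*}
\B(x,y)=x_1y_1+x_2y_2-x_3y_3 ,
\end{equation*}
and write $\Lin(\gamma)$ for the linear part of an affine map $\gamma$.
The action of $\Gamma$ is \emph{proper} if, for each compact
$K\subset\E$, only finitely many $\gamma\in\Gamma$ satisfy
$\gamma K\cap K\neq\emptyset$. The hyperbolic plane is
\begin{equation*}
\Ht=\{p\in\rto \mid \B(p,p)=-1,\ p_3>0\},
\end{equation*}
with basepoint $o=(0,0,1)$. Being discrete, $G$ acts properly on $\Ht$.

\emph{From now on we suppose that $\Gamma$ acts properly and that $G$ is
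cocompact, and seek a contradiction.} Fix a compact set $D\subset\Ht$
with $o\in D$ and $GD=\Ht$. The group $G$ is infinite, and every
continuous $G$-invariant function on $\Ht$ is bounded.

The first lemma is a special case of a result of
Fried-Goldman~\cite{FG}. We include a direct proof.

\begin{lemma}\label{lem:injective}
The homomorphism $\Lin:\Gamma\longrightarrow G$ is injective.
\end{lemma}

\begin{proof}
Its kernel $T$ is a group of translations, discrete by properness.
So $T$ has a $\Z$-basis of linearly independent vectors
$t_1,\dots,t_k$, where $k\le 3$. Since $T$ is normal, $G$ preserves
$T$, acting by integer matrices of determinant $\pm1$.
If $k=1$ or $k=2$, then $|\B(t_1,p)|$ or $|\det(t_1,t_2,p)|$,
respectively, is a $G$-invariant function of $p\in\Ht$. This is
impossible, because a nonzero linear form is unbounded on $\Ht$.
If $k=3$, then $TK=\E$ for some compact $K$ containing $0$. Each of the
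infinitely many cosets $T\gamma$ then has an element sending $0$ into
$K$, contrary to properness. Thus $k=0$.
\end{proof}

Let $\phi:G\longrightarrow\Gamma$ be the inverse of $\Lin$.

\section{An equivariant family of ellipsoids}

Each $p\in\Ht$ defines a Euclidean norm on $\rto$ by
\begin{equation*}
\|v\|_p^2=\B(v,v)+2\B(v,p)^2 .
\end{equation*}
If $(e_1,e_2)$ is an orthonormal basis of $T_p\Ht=p^\perp$, then
\begin{equation}\label{eq:norm}
\|v\|_p^2=\B(v,e_1)^2+\B(v,e_2)^2+\B(v,p)^2 .
\end{equation}
Hence $|\B(v,w)|\le\|v\|_p\|w\|_p$, and on $T_p\Ht$ the norm is the
hyperbolic one. Also $\|gv\|_{gp}=\|v\|_p$ for all $g\in G$.

\begin{lemma}\label{lem:section}
There exist a smooth map $s:\Ht\longrightarrow\E$ and a constant $C>0$
such that $s(gp)=\phi(g)(s(p))$ for all $g\in G$ and $p\in\Ht$, and
\begin{equation}\label{eq:lip}
\|ds_p(w)\|_p\le C\|w\|_p
\qquad\text{for all $p\in\Ht$ and $w\in T_p\Ht$.}
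\end{equation}
\end{lemma}

\begin{proof}
Take a smooth, compactly supported function $f\ge0$ on $\Ht$ which is
positive on $D$, and form the barycenter
\begin{equation*}
s(p)=\frac{\sum_{g\in G}f(g^{-1}p)\,\phi(g)(0)}{\sum_{g\in G}f(g^{-1}p)} .
\end{equation*}
The sums are locally finite and the denominator is positive, so $s$ is
smooth. It is equivariant because affine maps preserve barycenters.
Differentiating gives $ds_{gp}(gw)=g\,ds_p(w)$. Thus the operator norm of
$ds_p$ with respect to $\|\cdot\|_p$ is a continuous $G$-invariant
function of $p$, and is therefore bounded.
\end{proof}

To each $p\in\Ht$ we attach the solid ellipsoid
\begin{equation*}
Q_p=\{x\in\E \mid \|x-s(p)\|_p\le 2C\}.
\end{equation*}
These satisfy $\phi(g)Q_p=Q_{gp}$ for all $g\in G$.

\section{Reduction to calculus on a circle}

The group plays no part in the next lemma, whose proof uses only
\eqref{eq:lip}.

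\begin{lemma}\label{lem:circle}
Every circle in $\Ht$ centered at $o$ contains a point $p$ such that
$Q_p$ meets $Q_o$.
\end{lemma}

Granting Lemma~\ref{lem:circle}, we finish the proof of the theorem.
The set
\begin{equation*}
K=\bigcup_{q\in D}Q_q
\end{equation*}
is compact and contains $Q_o$. Given a circle centered at $o$, take $p$
as in the lemma, and $g\in G$ with $p\in gD$. Then
$Q_p\subset\phi(g)K$, so
\begin{equation*}
\phi(g)K\cap K\neq\emptyset .
\end{equation*}
Finitely many translates of $D$ cannot meet all circles centered at $o$.
Hence infinitely many $g$ arise in this way, and $\Gamma$ does not act
properly. This is the required contradiction. \qed

\begin{proof}[Proof of Lemma~\ref{lem:circle}]
Translating $s$, and with it all the ellipsoids, we may assume that
$s(o)=0$. Use polar coordinates
\begin{equation*}
p=p(r,\theta)=(\sinh r\cos\theta,\ \sinh r\sin\theta,\ \cosh r)
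\end{equation*}
and the following vectors, which depend only on $\theta$:
\begin{equation*}
\vx^{\pm}=(\pm\cos\theta,\ \pm\sin\theta,\ 1),\qquad
\vx^0=\partial_\theta\vx^+=(-\sin\theta,\ \cos\theta,\ 0).
\end{equation*}
The pair $(\partial_rp,\vx^0)$ is an orthonormal basis of $T_p\Ht$, and
\begin{equation*}
p\pm\partial_rp=e^{\pm r}\vx^\pm,\qquad
\partial_\theta p=(\sinh r)\,\vx^0 .
\end{equation*}
By \eqref{eq:norm}, it follows that $\|\vx^\pm\|_p=\sqrt2\,e^{\mp r}$ and
\begin{equation}\label{eq:null}
\|v\|_p^2=\tfrac12e^{2r}\,\B(v,\vx^+)^2
+\tfrac12e^{-2r}\,\B(v,\vx^-)^2+\B(v,\vx^0)^2 .
\end{equation}

Consider the two functions
\begin{equation*}
F_\pm(r,\theta)=\B\big(s(p),\vx^\pm\big).
\end{equation*}
They vanish at $r=0$, and \eqref{eq:lip} gives
\begin{equation*}
|\partial_rF_\pm|=\big|\B\big(ds_p(\partial_rp),\vx^\pm\big)\big|
\le\sqrt2\,Ce^{\mp r}.
\end{equation*}
Integrating in $r$,
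\begin{equation}\label{eq:radial}
|F_+|\le\sqrt2\,C,\qquad |F_-|\le\sqrt2\,C(e^r-1).
\end{equation}

Now let $r$ be the radius of the given circle, and \emph{choose $\theta$
to maximize $F_+(r,\theta)$.} At the corresponding point $p$,
\begin{equation*}
0=\partial_\theta F_+
=\B\big(s(p),\vx^0\big)+\B\big(ds_p(\partial_\theta p),\vx^+\big).
\end{equation*}
Applying \eqref{eq:lip} to the last term,
\begin{equation}\label{eq:neutral}
\big|\B\big(s(p),\vx^0\big)\big|\le C\sinh r\cdot\sqrt2\,e^{-r}\le C .
\end{equation}

We claim that the point
\begin{equation*}
x=-F_+(r,\theta)\,o
\end{equation*}
lies in both ellipsoids. First, $\|x\|_o=|F_+|\le2C$ by
\eqref{eq:radial}, so $x\in Q_o$. Next, $\B(x,\vx^\pm)=F_+$ and
$\B(x,\vx^0)=0$. By \eqref{eq:radial} and \eqref{eq:neutral}, the vector
$v=s(p)-x$ therefore satisfies
\begin{equation*}
\B(v,\vx^+)=0,\qquad
|\B(v,\vx^-)|=|F_--F_+|\le\sqrt2\,Ce^r,\qquad
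|\B(v,\vx^0)|\le C .
\end{equation*}
Now \eqref{eq:null} gives $\|v\|_p^2\le2C^2$, so $x\in Q_p$.
\end{proof}

\begin{remark*}
Suppose that $g\in G$ is hyperbolic with axis through $o$, and that
$p=go$. Then $\B(s(p)-s(o),\vx^0)$ is, up to sign, the Margulis
invariant of $\phi(g)$. So \eqref{eq:neutral} produces arbitrarily long
geodesic segments along which the analogue of this invariant is bounded.
The proofs in \cite{GM,Labourie} work instead with closed geodesics, and
need the opposite sign lemma to pass from these to the action on $\E$.
The counterpart of \eqref{eq:neutral} in \cite{Labourie} is the fact
that the density of the Margulis invariant has mean zero for the
Liouville measure. What makes \eqref{eq:neutral} work is that the speed
$\sinh r$ of the circle is offset exactly by the decay of $\|\vx^+\|_p$.
\end{remark*}

\begin{remark*}
The point $x$ is where the null plane $s(p)+(\vx^+)^\perp$ crosses the
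time axis, and our choice of $\theta$ selects the earliest such crossing.
Null planes also appear in \cite{Mess,Bonsante}, as the support planes
of a domain of dependence, but no such domain has to be constructed here.
\end{remark*}

\begin{remark*}
Sections 3 and 4 apply to $\R^{n,1}$ for every $n\ge2$, with the same
constants. Let $\theta$ range over the sphere $S^{n-1}$, put
$\vx^\pm=(\pm\theta,1)$, and let $\vx^0$ range over the unit vectors
tangent to the sphere at $\theta$. At a maximum of $F_+$, the bound
\eqref{eq:neutral} holds for all such $\vx^0$. Thus the component of
$s(p)$ tangent to the sphere has length at most $C$, and the square of
this length replaces the last term of \eqref{eq:null}. This recovers
Bonsante's theorem~\cite{Bonsante} that no affine deformation of a
torsionfree cocompact lattice in $\operatorname{SO}(n,1)^0$ acts
properly on $\R^{n,1}$.
\end{remark*}

\end{document}
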